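\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Classification of the tau functions of the constrained matrix KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

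\begin{abstract}
We classify the tau functions of the $N\times N$ constrained matrix KP hierarchy $(L^k)_{<0}=\sum_{i=1}^mQ_i\partial^{-1}R_i^{\intercal}$. First, a recursion produces every formal power series solution exactly once from free data. Second, on every Birkhoff stratum and every Schubert cell of the Sato Grassmannian, a polynomial change of coordinates turns the constraint into a rank condition on a staircase-shaped matrix with free entries. Third, we find all irreducible components, with their dimensions, of the variety of soliton and polynomial tau functions with a prescribed spectral polynomial. This variety is irreducible for $m\geq k$. For $m<k$ it is in general neither irreducible nor equidimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The constrained matrix KP hierarchy}
Symmetry constraints reduce the KP hierarchy to $(1+1)$-dimensional systems such as the AKNS and Yajima--Oikawa hierarchies. This paper concerns their matrix versions \cite{Oevel,FCW}. Fix positive integers $N,k,m$ and put
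\[
K=kN,\qquad r=mN .
\]
Let $\bt=(t_1=x,t_2,\dots)$ and $\partial=\partial_x$. Let $L=I_N\partial+L_1\partial^{-1}+L_2\partial^{-2}+\cdots$ have $N\times N$ coefficients, and put $B_l=(L^l)_{\geq0}$. The $(k,m)$-constrained matrix KP hierarchy for $L$ and the $N\times N$ matrices $Q_i,R_i$ is
\begin{gather}
L_{t_l}=[B_l,L],\qquad Q_{i,t_l}=B_l(Q_i),\qquad R_{i,t_l}=-B_l^*(R_i),\label{flows}\\
(L^k)_{<0}=\sum_{i=1}^mQ_i\partial^{-1}R_i^{\intercal},\label{constraint}
\end{gather}
where $(\sum A_j\partial^j)^*=\sum(-\partial)^jA_j^{\intercal}$.

For $N=1$, van de Leur \cite{vdL} proved that a polynomial tau function is constrained exactly when its Grassmannian point $W$ has a subspace $W'$ of codimension $m$ with $z^kW'\subset W$. He also wrote all these tau functions as determinants with redundant parameters. Helminck and van de Leur \cite{HvdL} extended the criterion to the Segal--Wilson Grassmannian. Kac and van de Leur \cite{KvdL19} found all polynomial tau functions of the multi-component KP hierarchy and of its Gelfand--Dickey type reductions.

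For general $N$, Fan, Cheng and Wang \cite{FCW} used the reduction of \cite{Zhang} to derive bilinear equations for \eqref{flows}--\eqref{constraint}. Their main theorem constructs a family of solutions by applying finitely many fermions to the vacuum. We determine all solutions of these equations, give independent parameters for them, and describe how the soliton solutions fall into families.

\subsection{Tau vectors}
We use the $N$-component fermions of \cite{FCW}, renumbered by a single index:
\[
\psi_{Nj+\alpha-1}=\psi_j^{(\alpha)},\qquad \psi^*_{Nj+\alpha-1}=\psi_j^{*(\alpha)}\qquad(j\in\Z,\ 1\leq\alpha\leq N).
\]
Thus $\psi_i\psi_j^*+\psi_j^*\psi_i=\delta_{ij}$, and all other pairs anticommute. Let $\cV$ be the space of series $\sum_{i\geq i_0}c_i\psi_i$. Define $T$ on $\cV$ by $T\psi_i=\psi_{i-K}$.

A \emph{Maya set} is a set $S\subset\Z$ that is bounded above and whose complement is bounded below. The Fock basis vector $|S\rangle$ is killed by $\psi_s$ for $s\in S$ and by $\psi_h^*$ for $h\notin S$. The vacuum $|0\rangle$ corresponds to $S=\Z_{<0}$. We allow infinite combinations of basis vectors of a fixed total charge.

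Each set $\{j:Nj+\alpha-1\in S\}$ is again a Maya set, with a charge $p_\alpha(S)$ and a partition $\lambda^\alpha(S)$. We write $\bp(S)=(p_1(S),\dots,p_N(S))$. The number
\[
\varrho(S)=\#\{s\in S: s-K\notin S\}
\]
is the total number of removable rim hooks of length $k$ in $\lambda^1(S),\dots,\lambda^N(S)$.

Put $\Omega_l=\sum_i\psi_{i-lN}\otimes\psi_i^*$. A \emph{tau vector} is a vector $\tau\neq0$ with $\Omega_0(\tau\otimes\tau)=0$. It is \emph{constrained} if there are vectors $\rho_j,\sigma_j$ $(1\leq j\leq r)$ with
\begin{equation}\label{bilinear}
\Omega_k(\tau\otimes\tau)=\sum_{j=1}^r\rho_j\otimes\sigma_j,\qquad
\Omega_0(\tau\otimes\rho_j)=\rho_j\otimes\tau,\qquad
\Omega_0(\sigma_j\otimes\tau)=\tau\otimes\sigma_j .
\end{equation}
This is the fermionic form of the bilinear equations of \cite{FCW}.

Let $a=(a_{hs})_{h\notin S,\,s\in S}$ be any complex matrix, extended by zero to all other pairs of indices. Then
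\[
\tau(S,a)=\exp\Big(\sum_{h,s}a_{hs}\psi_h\psi_s^*\Big)|S\rangle
\]
is a tau vector. Its coefficient at $|S'\rangle$ is, up to sign, the minor of $a$ with rows $S'\setminus S$ and columns $S\setminus S'$.

Let $H(\bt)=\sum_{l\geq 1}t_l\sum_i\psi_i\psi^*_{i+lN}$. This is the $N$-component Hamiltonian with all $N$ sets of times equal to $\bt$. Let $\langle\bp|$, $\bp\in\Z^N$, be the charged dual vacua of \cite{FCW}, and let $\be_\alpha$ be the unit vectors. The \emph{tau functions} of $\tau$ are $\tau_\bp(\bt)=\langle\bp|e^{H(\bt)}\tau\in\C[[\bt]]$.

Suppose that $\tau_\bp\neq0$. For linear combinations $u$ of the $\psi_i$ and $v$ of the $\psi_i^*$, define column vectors
\[
\varphi(u)_\alpha=\frac{\langle\bp+\be_\alpha|e^{H(\bt)}u\tau}{\tau_\bp(\bt)},\qquad
\varphi^*(v)_\alpha=\frac{\langle\bp-\be_\alpha|e^{H(\bt)}v\tau}{\tau_\bp(\bt)} .
\]
With $\varepsilon_\gamma=(-1)^{p_{\gamma+1}+\dots+p_N}$, the wave matrices $\Psi$ and $\Psi^*$ have $\gamma$-th columns
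\begin{equation}\label{wave}
\varepsilon_\gamma\sum_j\varphi(\psi_j^{(\gamma)})z^{j-p_\gamma}
\qquad\text{and}\qquad
\varepsilon_\gamma\sum_j\varphi^*(\psi_j^{*(\gamma)})z^{p_\gamma-j-1}.
\end{equation}
One has $\Psi=\cW(e^{\xi})$, where $\xi=\sum t_lz^l$ and $\cW=I_N+O(\partial^{-1})$ is the dressing operator. To $\tau$, $\bp$ and elements $u_1,\dots,u_r,v_1,\dots,v_r$ we attach
\begin{equation}\label{solution}
\begin{gathered}
L=\cW\partial\cW^{-1},\qquad (Q_1,\dots,Q_m)=\big(\varphi(u_1),\dots,\varphi(u_r)\big),\\
(R_1,\dots,R_m)=\big(\varphi^*(v_1),\dots,\varphi^*(v_r)\big).
\end{gathered}
\end{equation}
The standard results that we use are stated as (A1)--(A5) in the Appendix.

\subsection{Main results}
The first theorem gives all solutions that are regular at $\bt=0$.

\begin{theorem}\label{thm:all}
Choose arbitrary complex numbers
\[
a_{gs}\ \ (N\leq g<K,\ s<0),\qquad u_{hj}\ \ (h\geq0,\ 1\leq j\leq r),\qquad v_{sj}\ \ (s<0,\ 1\leq j\leq r).
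\]
Put $a_{gs}=0$ for $0\leq g<N$, and define the remaining rows of $a$ by
\begin{equation}\label{recursion}
a_{h+K,s}=a_{h,s-K}+\sum_{g=0}^{K-1}a_{h,g-K}a_{gs}+\sum_{j=1}^ru_{hj}v_{sj}\qquad(h\geq0,\ s<0).
\end{equation}
Let $\tau=\tau(\Z_{<0},a)$, $\bp=0$, $u_j=\sum_hu_{hj}\psi_h$ and $v_j=\sum_sv_{sj}\psi_s^*$. Then \eqref{solution} solves \eqref{flows}--\eqref{constraint}. Every solution with entries in $\C[[\bt]]$ arises from exactly one choice of the data.
\end{theorem}

To cover all tau vectors, including those whose tau functions vanish at the origin, put
\begin{align*}
\Gamma^\pm(S)&=\{(h,s): h\notin S,\ s\in S,\ \pm(h-s)>0\},\\
E^\pm(S)&=\{(h,s)\in\Gamma^\pm(S): h-K\notin S,\ s-K\in S\}.
\end{align*}
Up to a scalar, every tau vector is $\tau(S,a)$ for exactly one pair $(S,a)$ with $a$ supported on $\Gamma^+(S)$. These families are the \emph{Birkhoff strata}. A \emph{polynomial} tau vector is a finite combination of basis vectors. It has exactly one such presentation with $a$ supported on the finite set $\Gamma^-(S)$, and these families are the \emph{Schubert cells}. Both facts are recalled in Lemma \ref{lem:leading}.

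\begin{theorem}\label{thm:cells}
Fix a Maya set $S$ and a sign, and let $a$ be supported on $\Gamma^\pm(S)$. There is a matrix $c$ supported on $E^\pm(S)$, given explicitly by \eqref{schur}, whose entries are polynomials
\[
c_{hs}=a_{hs}-a_{h-K,s-K}+(\text{terms of degree}\geq2),\qquad (h,s)\in E^\pm(S),
\]
and which has the following properties.
\begin{enumerate}
\item The $c_{hs}$ on $E^\pm(S)$ and the $a_{hs}$ on $\Gamma^\pm(S)\setminus E^\pm(S)$ form a coordinate system. That is, arbitrary values are attained by exactly one $a$, whose entries are polynomials in these values.
\item The tau vector $\tau(S,a)$ is constrained if and only if
\[
\rank c\leq mN-\varrho(S).
\]
In that case it gives a solution \eqref{solution} of \eqref{flows}--\eqref{constraint} with $\bp=\bp(S)$.
\end{enumerate}
In particular, the stratum or cell of $S$ contains a constrained tau vector if and only if the partitions $\lambda^\alpha(S)$ have at most $mN$ removable $k$-rim hooks in total.
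\end{theorem}

Corollary \ref{cor:count} solves this rank condition and counts the parameters.

The third theorem concerns solitons and their degenerations. Identify $\cV$ with $\C^K((y^{-1}))$ by sending $\psi_{Kj+b}$, $0\leq b<K$, to $y^{-j-1}$ times the $b$-th basis vector. Then $T$ is multiplication by $y$, and the annihilator of the vacuum is $\cV_+=\C^K[y]$. Fix a polynomial $f=\prod_i(y-\mu_i)^{n_i}$ of degree $n$, with distinct $\mu_i$. Put
\[
V=f^{-1}\cV_+/\cV_+=\bigoplus_iV_i ,
\]
where $V_i$ is the generalized $\mu_i$-eigenspace of $T$. The space $V$ is spanned by the series $\partial_\zeta^l\sum_{j\geq0}\zeta^j\psi_j^{(\alpha)}$, where $\zeta$ is a root of $f(z^k)$ of multiplicity greater than $l$.

A subspace $U\subset V$ with basis $\beta_1,\dots,\beta_d$ gives the tau vector $\tau_U=\beta_1\cdots\beta_d|0\rangle$. Its tau functions are block Wronskians of exponential polynomials. Every Wronskian soliton arises in this way for some $f$. Up to a shift of charge, so does every polynomial tau vector, with $f=y^n$. Let
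\[
Z=\{U\in\Gr(d,V):\tau_U\text{ is constrained}\}.
\]
The \emph{type} of a $T$-invariant subspace $U_0$ is $\bD=(D_i)$, where $D_i=\dim (U_0\cap V_i)$. We write $|\bD|=\sum D_i$ and
\[
\delta_n(\kappa,D)=\kappa D-\min\{d_1^2+\dots+d_n^2: d_j\in\Z,\ d_1+\dots+d_n=D\}.
\]

\begin{theorem}\label{thm:components}
Assume that $n\geq2$ and $r\leq\min(d,Kn-d)$; otherwise $Z=\Gr(d,V)$.
\begin{enumerate}
\item If $m\geq k$, then $Z$ is irreducible of dimension $r(Kn-r)$. Its general point contains no nonzero $T$-invariant subspace.
\item If $m<k$, the irreducible components $Z_\bD$ of $Z$ correspond bijectively to the integer vectors $\bD$ with
\begin{equation}\label{admissible}
0\leq D_i\leq n_i(K-r),\qquad r\leq d-|\bD|\leq r(n-1).
\end{equation}
The largest $T$-invariant subspace of a general $U\in Z_\bD$ has type $\bD$, and
\[
\dim Z_\bD=r(Kn-r)+\sum_i\delta_{n_i}(K-r,D_i).
\]
\end{enumerate}
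\end{theorem}

To our knowledge, Theorems \ref{thm:cells} and \ref{thm:components} are new even for $N=1$. The subspaces in $Z$ are those with $\dim(U+TU)\leq d+r$. Over finite fields such subspaces were counted by Ram \cite{Ram}. They are also images of points of quiver Grassmannians of the Kronecker quiver. The geometry of the latter was studied by Cerulli Irelli and Esposito \cite{CE} for indecomposable representations, which here corresponds to a single Jordan block of $T$.

\section{Bilinear equations as a rank condition}
This section adapts to $N$ components and formal series the argument of \cite[\S4]{vdL}.

\subsection{Solution of the fermionic equations}
Let $\tau=\tau(S,a)$. Throughout, $g$ and $h$ range over $\Z\setminus S$ and $s$ ranges over $S$. Put $w_s=\psi_s+\sum_ha_{hs}\psi_h$. Conjugating the relations that define $|S\rangle$ gives
\begin{equation}\label{kill}
w_s\tau=0,\qquad \psi_h^*\tau=\sum_sa_{hs}\psi_s^*\tau .
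\end{equation}
The coefficient of $|S\cup\{h'\}\rangle$ in $\psi_h\tau$ is $\pm\delta_{hh'}$. The coefficient of $|S\setminus\{s'\}\rangle$ in $\psi_s^*\tau$ is $\pm\delta_{ss'}$. So the vectors $\psi_h\tau$ are independent, even under infinite combinations, and so are the $\psi_s^*\tau$. Consequently the annihilator $W$ of $\tau$ in $\cV$ has the basis $w_s$.

Write $Tw_s\equiv\sum_h\Delta_{hs}\psi_h\pmod W$. Since $\psi_{s}\equiv-\sum_ha_{hs}\psi_h$, we find
\begin{equation}\label{Delta}
\Delta_{hs}=\delta_{h,s-K}+a_{h+K,s}-a_{h,s-K}-\sum_{g}a_{h,g-K}a_{gs}.
\end{equation}
The sum is finite, because only finitely many $g\notin S$ satisfy $g-K\in S$. The rank of $\Delta$ is the \emph{defect} $\dft W=\dim\big((W+TW)/W\big)$. On the big cell, \eqref{Delta} is the Riccati expression for the $t_k$-flow in affine coordinates; see \cite{Tak89,Tak26}.

\begin{proposition}\label{prop:rank}
The vectors $\rho_j,\sigma_j$ satisfy \eqref{bilinear} if and only if $\rho_j=u_j\tau$ and $\sigma_j=v_j\tau$, where $u_j=\sum_hu_{hj}\psi_h$, $v_j=\sum_sv_{sj}\psi_s^*$ and
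\begin{equation}\label{factor}
\Delta_{hs}=\sum_{j=1}^ru_{hj}v_{sj}.
\end{equation}
Hence $\tau$ is constrained if and only if $\dft W\leq r$.
\end{proposition}

\begin{proof}
By \eqref{kill},
\begin{equation}\label{Omegak}
\Omega_k(\tau\otimes\tau)=\sum_s(Tw_s)\tau\otimes\psi_s^*\tau=\sum_{h,s}\Delta_{hs}\,\psi_h\tau\otimes\psi_s^*\tau .
\end{equation}
Each Fock coefficient of these sums involves finitely many terms.

Suppose that $\Omega_0(\tau\otimes\rho)=\rho\otimes\tau$. Taking the coefficient of $|S\rangle$ in the second factor gives $\rho=\sum_h\langle S|\psi_h^*\rho\rangle\,\psi_h\tau$. Conversely, for any $u\in\cV$,
\[
\Omega_0(\tau\otimes u\tau)=u\tau\otimes\tau-(1\otimes u)\Omega_0(\tau\otimes\tau)=u\tau\otimes\tau .
\]
In the same way, the solutions of $\Omega_0(\sigma\otimes\tau)=\tau\otimes\sigma$ are exactly the vectors $\sum_sv_s\psi_s^*\tau$. By \eqref{Omegak} and independence, the first equation in \eqref{bilinear} is then equivalent to \eqref{factor}. Such a factorization exists exactly when $\rank\Delta\leq r$.
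\end{proof}

\subsection{From tau vectors to Lax operators}
\begin{proposition}\label{prop:lax}
Let $\tau=\tau(S,a)$ with $\tau_\bp\neq0$, and let $u_j=\sum_hu_{hj}\psi_h$ and $v_j=\sum_sv_{sj}\psi_s^*$ be arbitrary. Then \eqref{solution} satisfies \eqref{flows}, and
\begin{equation}\label{difference}
(L^k)_{<0}-\sum_iQ_i\partial^{-1}R_i^{\intercal}
=\sum_{l\geq0}(-1)^l\,\partial_{x'}^l\mathcal K(\bt,\bt')\big|_{\bt'=\bt}\;\partial^{-l-1},
\end{equation}
where
\[
\mathcal K(\bt,\bt')=\sum_{h,s}\Big(\Delta_{hs}-\sum_ju_{hj}v_{sj}\Big)\varphi(\psi_h)(\bt)\,\varphi^*(\psi_s^*)(\bt')^{\intercal}.
\]
In particular, \eqref{factor} implies \eqref{constraint}.
\end{proposition}

\begin{proof}
The columns of $Q_i$ and $R_i$ are linear combinations of the Laurent coefficients of the columns of $\Psi$ and $\Psi^*$. These combinations converge in $\C[[\bt]]$ after multiplication by $\tau_\bp$. So (A2) gives \eqref{flows}.

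Apply $\langle\bp+\be_\alpha|e^{H(\bt)}\otimes\langle\bp-\be_\beta|e^{H(\bt')}$ to \eqref{Omegak}. By \eqref{wave}, the result is
\[
\Res_zz^k\Psi(\bt,z)\Psi^*(\bt',z)^{\intercal}=\sum_{h,s}\Delta_{hs}\,\varphi(\psi_h)(\bt)\,\varphi^*(\psi_s^*)(\bt')^{\intercal}.
\]
By (A2), $\Res_zz^k\Psi\,(\partial_x^l\Psi^*)^{\intercal}$ is $(-1)^l$ times the coefficient of $\partial^{-l-1}$ in $L^k$. Also $Q\partial^{-1}R^{\intercal}=\sum_l(-1)^lQ(\partial_x^lR)^{\intercal}\partial^{-l-1}$. Subtracting gives \eqref{difference}.
\end{proof}

Setting all $N$ sets of times equal could make a tau function vanish identically. The next lemma shows that a suitable $\bp$ always exists.

\begin{lemma}\label{lem:leading}
Up to a scalar, every tau vector lies in exactly one Birkhoff stratum, and every polynomial tau vector lies in exactly one Schubert cell. If $a$ is supported on $\Gamma^\pm(S)$ and $\tau=\tau(S,a)$, then
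\[
\tau_{\bp(S)}(\bt)=\pm\prod_{\alpha}s_{\lambda^\alpha(S)}(\bt)+\cdots\neq0 .
\]
Here $s_\lambda$ is the Schur polynomial and $\deg t_l=l$. The omitted terms have higher degree for $\Gamma^+$ and lower degree for $\Gamma^-$.
\end{lemma}

\begin{proof}
Define the weight of $S'$ relative to $S$ as $\sum_{i\in S'\setminus S}i-\sum_{i\in S\setminus S'}i$. For a fixed total charge it is bounded below. Choose $S$ of least weight among the Maya sets occurring in $\tau$. By (A1), $\tau$ is a multiple of $\tau(S,a)$. Up to sign, $a_{hs}$ is the coefficient of a Maya set of relative weight $h-s$, so $a$ is supported on $\Gamma^+(S)$.

Conversely, if $a$ is supported on $\Gamma^+(S)$, then every nonzero minor of $a$ belongs to a set $S'$ of positive relative weight. This proves uniqueness. For polynomial $\tau$, use the greatest weight instead.

Finally, $\langle\bp|e^{H(\bt)}|S'\rangle$ equals $\pm\prod_\alpha s_{\lambda^\alpha(S')}(\bt)$ if $\bp(S')=\bp$, and vanishes otherwise. When $\bp(S')=\bp(S)$, the relative weight is $N$ times the difference of the degrees of the two products.
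\end{proof}

\section{Free parameters of the tau functions}
\subsection{Proof of Theorem \ref{thm:all}}
Let $S=\Z_{<0}$ and $\bp=0$, so that $\tau_0(0)=1$. By \eqref{Delta}, the recursion \eqref{recursion} is the equation \eqref{factor}. So Proposition \ref{prop:lax} gives a solution with entries in $\C[[\bt]]$.

Conversely, let $(L,Q_i,R_i)$ be any such solution. A bar will denote restriction to $t_2=t_3=\dots=0$. By \eqref{flows}, each time derivative of an unknown is a differential polynomial in the unknowns with respect to $x$. Hence a solution of \eqref{flows} is determined by its restriction.

The equation $\bar L\bar\cW=\bar\cW\partial$ determines the coefficients of $\bar\cW$ by successive integrations. It has a unique solution whose lower-order coefficients vanish at $x=0$. By (A3), $\bar\cW$ comes from a unique matrix $a$, and the Lax operator of $\tau(S,a)$ is then $L$.

At $\bt=0$ we have $\varphi(\psi_h)_\alpha=\delta_{h,\alpha-1}$. By \eqref{kill}, we also have $\varphi(\psi_s)_\alpha=-a_{\alpha-1,s}$. So the normalization $\Psi(0,z)=I_N$ means exactly that $a_{gs}=0$ for $0\leq g<N$.

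Since $\bar\Psi=(I_N+O(z^{-1}))e^{xz}$ and $\bar\Psi^*=(I_N+O(z^{-1}))e^{-xz}$, formula \eqref{wave} gives, for $j\geq0$,
\begin{equation}\label{triangular}
\bar\varphi(\psi_j^{(\alpha)})=\frac{x^j}{j!}\be_\alpha+O(x^{j+1}),\qquad
\bar\varphi^*(\psi_{-j-1}^{*(\alpha)})=\frac{(-x)^j}{j!}\be_\alpha+O(x^{j+1}).
\end{equation}
Each of these two families is therefore a topological basis of $\C^N[[x]]$. So there are unique numbers $u_{hj},v_{sj}$ for which \eqref{solution} holds after restriction, and then it holds for all $\bt$.

By \eqref{constraint} and \eqref{difference}, all $x'$-derivatives of $\bar{\mathcal K}(x,x')$ vanish at $x'=x$. Thus $\bar{\mathcal K}=0$. By \eqref{triangular}, this gives \eqref{factor}, which is \eqref{recursion}. The data were determined uniquely at each step. \qed

\subsection{Proof of Theorem \ref{thm:cells}}
Give the variable $a_{hs}$ the weight $h-s$. All variables have nonzero weights of the same sign, and only finitely many have any given weight. Hence a homogeneous polynomial of weight zero is constant, and one whose weight has the opposite sign is zero. Put
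\[
P=\{s\in S:s-K\notin S\},\qquad Y=S\setminus P,\qquad X=\{h\notin S:h-K\notin S\}.
\]
The rows of $\Delta$ are indexed by the integers $i-K$ with $i\in P\sqcup X$. Put $M_{is}=\Delta_{i-K,s}$. By \eqref{Delta},
\[
M_{is}=\delta_{is}+a_{is}-a_{i-K,s-K}-\sum_ga_{i-K,g-K}a_{gs},\qquad i\in P\sqcup X,\quad s\in P\sqcup Y,
\]
and this is homogeneous of weight $i-s$.

The square block $M_{PP}$ has size $\varrho(S)$. By the remark on weights it is unitriangular. Its inverse therefore has polynomial entries, the $(s,s')$ entry being of weight $s-s'$. Define
\begin{equation}\label{schur}
c=M_{XY}-M_{XP}M_{PP}^{-1}M_{PY}.
\end{equation}
Block elimination gives $\rank\Delta=\varrho(S)+\rank c$. Part (2) now follows from Propositions \ref{prop:rank} and \ref{prop:lax} and Lemma \ref{lem:leading}.

The entry $c_{hs}$ is homogeneous of weight $h-s$, so it vanishes outside $E^\pm(S)$. The blocks $M_{XP}$ and $M_{PY}$ have no constant terms. Hence for $(h,s)\in E^\pm(S)$,
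\begin{equation}\label{solve}
a_{hs}=c_{hs}+a_{h-K,s-K}+F_{hs}(a),
\end{equation}
where $F_{hs}$ has weight $h-s$ and all its monomials have degree at least two. Every variable in $F_{hs}$ therefore has weight of absolute value less than $|h-s|$.

Order the pairs $(h,s)$ first by $|h-s|$ and then by $h$. Each pair has finitely many predecessors, and the variables $a$ on the right of \eqref{solve} precede $a_{hs}$. So \eqref{solve} determines $a$ uniquely and polynomially from the stated coordinates. This proves (1). For the last assertion, take $c=0$. \qed

\medskip
The remaining rank condition is solved by Gaussian elimination, as for matrices on Ferrers boards \cite{Haglund}. List the nonempty columns of $E^\pm(S)$ in decreasing order of $s$ for the sign $+$, and in increasing order for the sign $-$. Their sets of permitted rows then form a chain $X_1\subset X_2\subset\cdots$.

\begin{corollary}\label{cor:count}
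The constrained tau vectors of the stratum or cell of $S$ are obtained, each exactly once, by choosing:
\begin{itemize}
\item the entries $a_{hs}$ on $\Gamma^\pm(S)\setminus E^\pm(S)$;
\item an integer $0\leq j\leq mN-\varrho(S)$, and a reduced row echelon matrix $c''$ with $j$ rows and pivot columns $i_1<\dots<i_j$;
\item a matrix $c'$ with $j$ independent columns, the $l$-th being supported in $X_{i_l}$;
\end{itemize}
and putting $c=c'c''$. For a Schubert cell with $\varrho(S)\leq mN$, let $\eta_1\leq\dots\leq\eta_b$ be the sizes of the sets $X_i$. The constrained locus then has dimension
\[
|\Gamma^-(S)|-|E^-(S)|+\max\Big\{\sum_{l=1}^j(\eta_{i_l}+b-i_l)-\binom j2\Big\}.
\]
The maximum is over $0\leq j\leq mN-\varrho(S)$ and $1\leq i_1<\dots<i_j\leq b$ with $\eta_{i_l}\geq l$ for all $l$.
\end{corollary}

\begin{proof}
A matrix $c$ of rank $j$ factors uniquely as $c'c''$, where $c''$ is its reduced row echelon form and $c'$ consists of its pivot columns. Column $i$ of $c$ is a combination of the columns $l$ of $c'$ with $i_l\leq i$. Since the $X_i$ increase, $c$ has the required support exactly when $c'$ does.

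In the finite case, independent columns exist exactly when $\eta_{i_l}\geq l$ for all $l$. They then depend on $\sum\eta_{i_l}$ parameters. Row $l$ of $c''$ has $b-i_l-(j-l)$ free entries.
\end{proof}

\section{Components of the variety of soliton tau functions}
Let $\cO=\C[y]/(f)$, so that $V\cong\cO^K$. For a subspace $U\subset V$, put $\dft U=\dim\big((U+TU)/U\big)$. Let $U^\circ$ be the largest $T$-invariant subspace of $U$.

The annihilator of $\tau_U$ is the preimage of $U$ in $\cV$, and $T\cV_+\subset\cV_+$. So Proposition \ref{prop:rank} gives
\[
Z=\{U\in\Gr(d,V):\dft U\leq r\}.
\]
This set is closed. It is nonempty, since $T$ has invariant subspaces of every dimension. It is all of $\Gr(d,V)$ if $n=1$ or $r\geq\min(d,Kn-d)$.

By (A4), applied to each $V_i$, the invariant subspaces of type $\bD$ form an irreducible variety $\Inv_\bD(V)$ of dimension $\sum_i\delta_{n_i}(K,D_i)$. Here $0\leq D_i\leq n_iK$.

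\subsection{An auxiliary variety}
In this subsection $K,r\geq1$ and $0\leq d\leq Kn$ are arbitrary. Let $\cY$ be the variety of quadruples of linear maps
\[
\Phi:\C^d\to V,\qquad A:\C^d\to\C^d,\qquad u:\C^r\to V,\qquad v:\C^d\to\C^r,
\]
such that $\Phi$ is injective and
\begin{equation}\label{sylvester}
T\Phi=\Phi A+uv .
\end{equation}
Put $\pi(\Phi,A,u,v)=\operatorname{im}\Phi$.

If $J\subset\ker v$ is $A$-invariant, then $\Phi(J)$ is $T$-invariant. Let $J_{\max}=\bigcap_{l\geq0}\ker(vA^l)$ be the largest such $J$. Let $\cY_\bD$ be the set of points where $\Phi(J_{\max})$ has type $\bD$. In the language of linear control theory \cite{Wonham}, $J_{\max}$ is the unobservable subspace of $(A,v)$. The pair is called \emph{observable} if $J_{\max}=0$.

\begin{lemma}\label{lem:fibre}
We have $\pi(\cY)=Z$. If $\dft U=r$, then $\pi^{-1}(U)$ has dimension $d^2+r^2+rd$, and $\Phi(J_{\max})=U^\circ$ at each of its points.
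\end{lemma}

\begin{proof}
Choose a frame $\Phi$ of $U$; this takes $d^2$ parameters. Modulo $U$, equation \eqref{sylvester} is a factorization through $\C^r$ of the map $\C^d\to V/U$ induced by $T\Phi$. This map has rank $\dft U$. Given such a factorization, any lift $u:\C^r\to V$ of its second map determines a unique $A$. The lift depends on $rd$ parameters.

If $\dft U=r$, the factorization is unique up to $GL_r$, and $\ker v=\Phi^{-1}(U\cap T^{-1}U)$. On $\ker v$ we have $T\Phi=\Phi A$. So the $A$-invariant subspaces of $\ker v$ correspond to the $T$-invariant subspaces of $U$.
\end{proof}

Let $\widetilde\cY_\bD$ be the variety of points of $\cY$ together with an $A$-invariant subspace $J\subset\ker v$ such that $\Phi(J)$ has type $\bD$. Put
\[
\nu(\bD)=d^2+rd+rKn+\sum_i\delta_{n_i}(K-r,D_i).
\]

\begin{lemma}\label{lem:strata}
Every component of $\widetilde\cY_\bD$ has dimension at least $\nu(\bD)$. The constructible set $\cY_\bD$ is either empty or irreducible of dimension $\nu(\bD)$.
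\end{lemma}

\begin{proof}
Let $D=|\bD|$ and $e=d-D$. The choice of $J\in\Gr(D,\C^d)$ takes $De$ parameters. Locally on this Grassmannian choose a complement of $J$, and write
\[
\Phi=(\Phi_1,\Phi_2),\qquad A=\begin{pmatrix}A_{11}&A_{12}\\0&A_{22}\end{pmatrix},\qquad v=(0,v_2).
\]
Then \eqref{sylvester} consists of $T\Phi_1=\Phi_1A_{11}$ and
\begin{equation}\label{block}
T\Phi_2-\Phi_2A_{22}-uv_2=\Phi_1A_{12}.
\end{equation}
The map $\Phi_1$ is a frame of a point of $\Inv_\bD(V)$, and it determines $A_{11}$. So the data $(J,\Phi_1,A_{12},A_{22},v_2)$ form an irreducible variety of dimension
\[
De+D^2+\sum_i\delta_{n_i}(K,D_i)+De+e^2+re=\nu(\bD)-rKn .
\]
Here we used $\delta_{n_i}(K,D_i)-rD_i=\delta_{n_i}(K-r,D_i)$. The pair $(\Phi_2,u)$ adds $Kne+Knr$ variables, and \eqref{block} imposes $Kne$ equations. Injectivity of $\Phi$ is an open condition. This proves the first claim.

The open subset of $\widetilde\cY_\bD$ on which $(A_{22},v_2)$ is observable maps bijectively onto $\cY_\bD$. For an observable pair, the left side of \eqref{block} is a surjective linear function of $(\Phi_2,u)$. Indeed, suppose that $\Theta\in\Hom(V,\C^e)$ is orthogonal to its image under the trace pairing. Then $\Theta T=A_{22}\Theta$ and $v_2\Theta=0$. So $\operatorname{im}\Theta$ is an $A_{22}$-invariant subspace of $\ker v_2$, and $\Theta=0$.

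Our open subset is therefore open in an affine bundle of rank $rKn$ over an irreducible base of dimension $\nu(\bD)-rKn$.
\end{proof}

\begin{lemma}\label{lem:bound}
Every irreducible component of $\cY$ is the closure of a set $\cY_\bD$ with $D_i\leq n_i\max(K-r,0)$ for all $i$.
\end{lemma}

\begin{proof}
The sets $\cY_\bD$ form a finite partition of $\cY$ into irreducible constructible sets. So each component is the closure of some $\cY_\bD$, and this $\cY_\bD$ contains a nonempty open subset $O$ of $\cY$.

Fix $i$, and let $\bD'$ be $\bD$ with $D_i$ replaced by $0$. Over $O$, the map $\widetilde\cY_{\bD'}\to\cY$ is bijective. Indeed, $J$ must lie in $J_{\max}$, and the type forces $\Phi(J)=\Phi(J_{\max})\cap\bigoplus_{j\neq i}V_j$. Lemma \ref{lem:strata} now gives $\nu(\bD)=\dim O\geq\nu(\bD')$. Hence
\[
0\leq\delta_{n_i}(K-r,D_i)\leq(K-r)D_i-D_i^2/n_i ,
\]
which proves the bound.
\end{proof}

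\subsection{Proof of Theorem \ref{thm:components}}
We need one example. Let $r\leq e\leq r(n-1)$, and write $e=e_1+\dots+e_r$ with $1\leq e_j\leq n-1$. Put
\begin{equation}\label{model}
U_*=\bigoplus_{j=1}^r\operatorname{span}(1,y,\dots,y^{e_j-1})\subset\cO^r .
\end{equation}
This subspace has defect $r$ and generates $\cO^r$ as a module. Every nonzero ideal of $\cO$ contains some $f/(y-\mu_i)$, which has degree $n-1$. Hence $U_*^\circ=0$.

\smallskip
\emph{The case $r\geq K$.} By Lemma \ref{lem:bound}, $\cY$ is the closure of $\cY_0$. So $Z$ is irreducible, for every $d$.

Suppose that $Z$ contains a point of defect exactly $r$. Such points then form a dense open subset. Lemmas \ref{lem:fibre} and \ref{lem:strata} show that $U^\circ=0$ for general $U$, and that
\[
\dim Z=\nu(0)-(d^2+r^2+rd)=r(Kn-r).
\]
We prove that such a point exists by induction on $r$, for $K\leq r\leq\min(d,Kn-d)$. For $r=K$, take \eqref{model} with $e=d$. For $r>K$, the locus of defect at most $r-1$ has dimension $(r-1)(Kn-r+1)$ by induction. This is less than $r(Kn-r)$, because $2r\leq Kn$. On the other hand, (A5) gives
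\[
\dim Z\geq d(Kn-d)-(d-r)(Kn-d-r)=r(Kn-r).
\]
So $Z$ contains a point of defect $r$. This proves (1).

\smallskip
\emph{The case $r<K$.} Write $V=F\oplus G$ with $F=\cO^r$ and $G=\cO^{K-r}$. Consider vectors $\bD$ with $0\leq D_i\leq n_i(K-r)$, and put $e=d-|\bD|$. If $0\leq e\leq rn$, let $Z_\bD$ be the closure of
\begin{equation}\label{family}
\big\{g(U_F\oplus U_G): g\in GL_K(\cO),\ U_F\in\Gr(e,F),\ \dft U_F\leq r,\ U_G\in\Inv_\bD(G)\big\}.
\end{equation}
The group $GL_K(\cO)$ is connected. The set of permitted $U_F$ is irreducible, by the previous case with $K=r$. So $Z_\bD$ is an irreducible subset of $Z$.

\smallskip
\emph{Step 1: if $\cY_\bD\neq\emptyset$ and $D_i\leq n_i(K-r)$ for all $i$, then $e\leq rn$ and $\pi(\cY_\bD)\subset Z_\bD$.}

Use the notation of Lemma \ref{lem:strata} with $J=J_{\max}$. Consider two open conditions on the irreducible affine bundle constructed there:
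\begin{itemize}
\item[(a)] $A_{22}$ has no eigenvalue among the $\mu_i$;
\item[(b)] the columns of $u$ generate a free $\cO$-module $F'$ of rank $r$, and $F'\cap\Phi_1(J)=0$.
\end{itemize}
Under (a), equation \eqref{block} has a unique solution $\Phi_2$ for any $u$ and $\Phi_1$. We can then satisfy (b) by taking $F'=F$ and $\Phi_1(J)\subset G$. So both conditions hold on a dense subset of $\cY_\bD$.

At such a point, $A_{11}$ and $A_{22}$ have disjoint spectra. We may therefore choose the complement of $J$ so that $A_{12}=0$. Equation \eqref{block} is then solvable with $\Phi_2$ taking values in $F'$, and by uniqueness $\operatorname{im}\Phi_2\subset F'$. This image has dimension $e$ and defect at most $r$.

The ring $\cO$ is self-injective, so the projection $F'\oplus\Phi(J)\to F'$ extends to a module map $V\to F'$. Its kernel is a complement of $F'$ that contains $\Phi(J)$. It is isomorphic to $G$ by the Krull--Schmidt theorem. Hence $\operatorname{im}\Phi$ belongs to \eqref{family}, and Step 1 follows by taking closures.

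By Lemmas \ref{lem:fibre} and \ref{lem:bound}, the sets $Z_\bD$ now cover $Z$.

\smallskip
\emph{Step 2: the $Z_\bD$ satisfying \eqref{admissible} already cover $Z$.}

Suppose that $e<r$. Since $d\geq r$, there is $\bD'$ with $0\leq D_i'\leq D_i$ and $|\bD'|=d-r$. It satisfies \eqref{admissible}, because $n\geq2$. Every $U$ in \eqref{family} contains an invariant subspace $U_0$ of type $\bD'$.

Choose a frame $\Phi$ of $U$ and a surjection $v$ with kernel $\Phi^{-1}(U_0)$. Let $A$ be any extension of $\Phi^{-1}T\Phi|_{\ker v}$ to $\C^d$. Then $T\Phi-\Phi A$ factors through $v$, so we obtain a point of $\cY_{\bD'}$ over $U$. By Step 1, $Z_\bD\subset Z_{\bD'}$.

For the case $e>r(n-1)$ we use duality. Pair two elements $(a_j),(b_j)$ of $\cO^K$ by taking the coefficient of $y^{n-1}$ in the remainder of $\sum a_jb_j$ modulo $f$. This symmetric form is nondegenerate, $T$ is self-adjoint, and $G=F^\perp$. The map $U^\perp\to V/U^\perp$ induced by $T$ is the transpose of $U\to V/U$, so $\dft U^\perp=\dft U$. Thus $U\mapsto U^\perp$ carries the family \eqref{family} to the family with data
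\[
d^\vee=Kn-d,\qquad D_i^\vee=n_i(K-r)-D_i,\qquad e^\vee=rn-e .
\]
It preserves \eqref{admissible}. Since $d^\vee\geq r$, the case $e>r(n-1)$ reduces to the case $e<r$.

\smallskip
\emph{Step 3: the remaining $Z_\bD$ are distinct components of the stated dimensions.}

Put $\chi_i(U)=\dim(U^\circ\cap V_i)$. This is the dimension of the kernel of
\[
V_i\to(V/U)^n,\qquad \beta\mapsto(\beta,T\beta,\dots,T^{n-1}\beta),
\]
so it is upper semicontinuous in $U$. The inequalities
\[
\chi_i(U)\geq D_i,\qquad \chi_i(U^\perp)\geq n_i(K-r)-D_i
\]
hold on \eqref{family}, and hence on $Z_\bD$. If $\bD$ satisfies \eqref{admissible}, take $U=U_*\oplus U_G$ with $U_*$ as in \eqref{model}. For this $U$ the defect is $r$, and all the inequalities are equalities. So $Z_\bD\subset Z_{\bD'}$ forces both $D_i\geq D_i'$ and $D_i\leq D_i'$. The $Z_\bD$ satisfying \eqref{admissible} are therefore exactly the components of $Z$.

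Finally, let $O\subset Z_\bD$ be the nonempty open subset where $\dft U=r$ and $\chi_i(U)=D_i$ for all $i$. By Lemma \ref{lem:fibre}, $\pi^{-1}(O)\subset\cY_\bD$. By Step 1, $\pi^{-1}(O)$ is open in $\cY_\bD$. Hence
\[
\dim Z_\bD=\nu(\bD)-(d^2+r^2+rd)=r(Kn-r)+\sum_i\delta_{n_i}(K-r,D_i).\qed
\]

\medskip
The construction of \cite{FCW} is built from \emph{chains} $\beta,T\beta,\dots,T^l\beta$, together with dual chains and eigenvectors. The next corollary shows how much of $Z$ is reached by chains alone. Its first assertion is the normal form used for $N=1$ in \cite[Proposition 5.2]{vdL}.

\begin{corollary}\label{cor:chains}
Every $U\subset V$ is the direct sum of $U^\circ$ and the spans of $\dft U$ chains. Under the assumptions of Theorem \ref{thm:components}, the subspaces with a basis of $mN$ chains are dense in $Z$ if $m\geq k$. If $m<k$, they all lie in a single component.
\end{corollary}

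\begin{proof}
Let $U^j=\{\beta:\beta,T\beta,\dots,T^j\beta\in U\}$. These spaces decrease to $U^\circ$, and $\dim U^0/U^1=\dft U$. The operator $T$ induces injections $U^{j+1}/U^{j+2}\to U^j/U^{j+1}$. Choosing bases compatible with these injections gives the chains. Density for $m\geq k$ follows, since a general $U$ has defect $r$ and $U^\circ=0$.

A basis of $r$ chains gives a solution of \eqref{sylvester} in which $A$ shifts along each chain and $v$ reads off the last coordinates. This pair is observable. So all such $U$ lie in the irreducible set $\pi(\cY_0)$.
\end{proof}

\section{Examples}
\begin{example}
Let $k=1$. For $m=1$ the second flow is the matrix nonlinear Schr\"odinger system
\[
Q_{t_2}=Q_{xx}+2QR^{\intercal}Q,\qquad -R_{t_2}=R_{xx}+2RQ^{\intercal}R .
\]
Here $K=N$, so the quadratic term in \eqref{recursion} vanishes. Group the indices into blocks $Ni\leq h<N(i+1)$ and $-N(j+1)\leq s<-Nj$. Denote the blocks of $a,u,v$ by $\mathsf a_{ij},\mathsf u_i,\mathsf v_j$. The general formal solution of the hierarchy is given by
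\[
\mathsf a_{ij}=\sum_{l=0}^{i-1}\mathsf u_{i-1-l}\,\mathsf v_{j+l}^{\intercal}\qquad(i,j\geq0),
\]
with arbitrary $N\times mN$ matrices $\mathsf u_i$ and $\mathsf v_j$.

Take $m=1$, $\mathsf u_i=\delta_{i0}I_N$ and $\mathsf v_j=I_N/j!$. Then $\mathsf a_{ij}=I_N/(i+j-1)!$ for $i\geq1$. This Hankel matrix has infinite rank, because $e^z$ is not rational. A vector obtained from the vacuum by finitely many fermions is killed by a subspace of finite codimension in $\cV_+$, so its matrix $a$ has finite rank. This tau vector is therefore outside the family of \cite{FCW}.
\end{example}

\begin{example}
Let $N=m=1$ and $k=2$, which is the Yajima--Oikawa hierarchy. Take $S=\Z_{<0}\cup\{1,3,5\}$, with partition $(3,2,1)$ and $\varrho(S)=0$. Define $h_j$ by $e^{\xi}=\sum h_jz^j$. Up to sign, the Schubert cell consists of the Wronskians
\[
\operatorname{Wr}\big(h_1+a_{01},\ h_3+a_{23}h_2+a_{03},\ h_5+a_{45}h_4+a_{25}h_2+a_{05}\big).
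\]
Here $E^-(S)=\{(2,3),(2,5),(4,5)\}$, and
\[
c=\begin{pmatrix}a_{23}-a_{01}&a_{25}-a_{03}\\0&a_{45}-a_{23}\end{pmatrix}.
\]
So the tau function is constrained exactly when $(a_{23}-a_{01})(a_{45}-a_{23})=0$. This gives two families of dimension $5$. It agrees with Theorem \ref{thm:components} for $f=y^3$ and $d=3$, where \eqref{admissible} permits $D=2$ and $D=1$.
\end{example}

\begin{example}
Let $N=2$ and $m=1$. For $k=1$ and $2\leq d\leq2n-2$, the variety $Z$ is irreducible of dimension $4(n-1)$, whatever the multiplicities of the roots of $f$.

For $k=2$ we have $K=4$ and $r=2$. Take $n=3$ and $d=6$. If $f=y^3$, there are three components, with $D=2,3,4$ and dimensions $22,23,22$. If $f$ has three simple roots, the components correspond to the $19$ vectors $\bD\in\{0,1,2\}^3$ with $2\leq|\bD|\leq4$. The component $Z_\bD$ has dimension $20+\#\{i:D_i=1\}$.
\end{example}

\section{Conclusions and discussions}
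The bilinear equations of the constrained matrix KP hierarchy amount to a bound on the rank of one matrix. We solved this condition on every Birkhoff stratum and every Schubert cell. This replaces the particular family of \cite{FCW} by a complete list with independent parameters.

For soliton and polynomial tau functions the geometry changes at $m=k$. For $m\geq k$, chains of fermions fill a dense part of a single family. For $m<k$, a general solution in $Z_\bD$ is built over the Gelfand--Dickey type tau vector $\tau_{U^\circ}$, and the type $\bD$ of $U^\circ$ distinguishes the families. The proofs never use that $N$ divides $r$. They apply equally to $(L^k)_{<0}=Q\partial^{-1}R^{\intercal}$ with $N\times r$ matrices $Q$ and $R$.

Theorem \ref{thm:all} counts solutions of the Lax equations, while Theorems \ref{thm:cells} and \ref{thm:components} count tau vectors up to a scalar. Different tau vectors can share a Lax operator, because $\cW$ may be multiplied on the right by an operator with constant coefficients. We have not studied the convergence of the series in Theorem \ref{thm:all}, or the intersections of the components $Z_\bD$.

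\section*{Appendix}
We use the following known results.

\smallskip
(A1) \cite{SS,KvdL03} Every $\tau(S,a)$ is a tau vector. A tau vector with coefficient $1$ at $|S\rangle$ equals $\tau(S,a)$ for a unique $a$.

\smallskip
(A2) \cite{KvdL03} For a tau vector with $\tau_\bp\neq0$, the matrices \eqref{wave} have the form $\Psi=\cW(e^\xi)$ and $\Psi^*=(\cW^{-1})^*(e^{-\xi})$ with $\cW=I_N+O(\partial^{-1})$. The operator $L=\cW\partial\cW^{-1}$ satisfies
\[
L_{t_l}=[B_l,L],\qquad \Psi_{t_l}=B_l(\Psi),\qquad \Psi^*_{t_l}=-B_l^*(\Psi^*).
\]
These are the $N$-component equations summed over the components and restricted to equal times; see \cite[\S1.2]{FCW}. For any matrix pseudo-differential operators $P_1$ and $P_2$,
\[
\Res_zP_1(e^{\xi})\,\big(P_2(e^{-\xi})\big)^{\intercal}=\Res_\partial P_1P_2^* .
\]

\smallskip
(A3) (Sato's correspondence \cite{SS}, in matrix form \cite{LM}.) Take $S=\Z_{<0}$ and $\bp=0$. The map $a\mapsto\cW|_{t_2=t_3=\dots=0}$ is a bijection onto the set of operators $I_N+\sum_{j\geq1}W_j(x)\partial^{-j}$ whose coefficients have entries in $\C[[x]]$.

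\smallskip
(A4) \cite{Lusztig}, \cite[\S2.1]{Zhu} Let $0\leq D\leq nK$, and write $D=nq+q'$ with $0\leq q'<n$. The $D$-dimensional submodules of $(\C[y]/(y^n))^K$ form the Schubert variety with coweight $\lambda=(n^q,q',0,\dots,0)$ in the affine Grassmannian of $GL_K$. It is irreducible of dimension $\sum_j\lambda_j'(K-\lambda_j')=\delta_n(K,D)$, where $\lambda'$ is the conjugate partition.

\smallskip
(A5) \cite[Chapter 14]{Fulton} Consider a map of vector bundles of ranks $d_1,d_2\geq r$ on an irreducible variety. Every component of the locus where its rank is at most $r$ has codimension at most $(d_1-r)(d_2-r)$.

\end{document}
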